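\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\del}{\partial}
\newcommand{\ud}{\underline\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\lin}{\mathrm{lin}}

\begin{document}

\title{\bf The zero mass problem for Klein-Gordon systems with null interactions: independent masses and the optimal range of data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Klein-Gordon equations in $\RR^{3+1}$ coupled through arbitrary quadratic null forms, where each component $v_i$ has its own mass $m_i\in[0,1]$. For data small in $\jx^{-\sigma}(H^s\times H^{s-1})$ with $s\ge5/2$ and $\sigma>3/2$, we prove global existence, scattering and the unified decay $|v_i|\lesssim(1+t+m_it^{3/2})^{-1}$, with constants independent of all the masses. This range is exact: if one mass is positive, the decay estimate fails for every other pair $(s,\sigma)$. We also show that the solution depends continuously on the masses, uniformly in spacetime. Dong had obtained the unified decay for a single common mass and compactly supported data in $H^7\times H^6$.
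\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and earlier results}

In $\RR^{3+1}$, small localised data give global solutions to wave equations under the null condition (Klainerman \cite{K86}, Christodoulou \cite{C}) and to quadratic Klein-Gordon equations (Klainerman \cite{K85}, Shatah \cite{Sh}). Coupled systems with fixed masses were treated by Georgiev \cite{G}, Katayama \cite{Ka} and LeFloch--Ma \cite{LM}. For models with masses $0$ and $1$, sharp decay was proved by Dong--Wyatt \cite{DW} and, without compact support, by Q.~Zhang \cite{Z1}.

The zero mass problem asks for estimates which remain valid as masses tend to zero; see Dong--LeFloch--Wyatt \cite{DLW} and Dong \cite{D1}. The work closest to ours is Dong's paper \cite{D2} on general null forms. It assumes that all components share one mass $m\in[0,1]$ and that the data are compactly supported and small in $H^7\times H^6$. It proves global existence and the bound $|v|\lesssim(t+mt^{3/2})^{-1}$, uniformly in $m$. For the Dirac--Klein-Gordon system, Q.~Zhang \cite{Z2} obtained results uniform in one mass, and Zhao \cite{Zh} let both masses vary in four space dimensions, with non-optimal decay. For fixed mass, the regularity needed for global existence for quasilinear equations was recently lowered to $s>7/2$ by Xu--Zhou \cite{XZ} (mass one, compact support) and Z.~Zhang--Zhou \cite{ZZ} (mass zero, angular regularity).

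We remove the assumptions of a common mass and of compact support from the theorem of \cite{D2}, and we determine exactly which weighted Sobolev norms of the data make it true.

\subsection{Model of interest}

Let $\Box=-\del_t^2+\Delta$, $Q_0(u,u')=\del_\alpha u\,\del^\alpha u'$ and $Q_{\alpha\beta}(u,u')=\del_\alpha u\,\del_\beta u'-\del_\beta u\,\del_\alpha u'$. For real-valued $v=(v_1,\dots,v_{N_0})$ and $t\ge0$ we study
\begin{equation}\label{model}
\begin{aligned}
-\Box v_i+m_i^2v_i&=\Qc_i(v,v):=N_i^{jk}Q_0(v_j,v_k)+M_i^{jk\alpha\beta}Q_{\alpha\beta}(v_j,v_k),\\
(v,\del_tv)(0)&=f=(f^0,f^1).
\end{aligned}
\end{equation}
The coefficients are real constants, and no relation among the masses $m_i\in[0,1]$ is assumed. With $\jx=(1+|x|^2)^{1/2}$, the data are measured by
\[
\|f\|_{s,\sigma}=\|\jx^\sigma f^0\|_{H^s}+\|\jx^\sigma f^1\|_{H^{s-1}}.
\]
We write $v^\lin$ for the solution with the same data and masses and no nonlinearity. Constants implicit in $\lesssim$ never depend on the masses.

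\subsection{Difficulties and new observations}

In \cite{D2} the rate $t^{-1}$ comes from a uniform $L^2$ bound on the solution and its boosts. For different masses this bound is false. Indeed, let $v_2\ne0$ be a free solution of mass one and let $-\Box v_1=Q_0(v_2,v_2)$, with smooth compactly supported data. Then $-\Box(v_1+v_2^2/2)=-v_2^2$. Integrating in space gives $|\int v_1\,dx|\gtrsim t^2$, and so $\|v_1(t)\|_{L^2}\gtrsim t^{1/2}$ for large $t$.

We argue pointwise instead. To estimate a component of mass $m$ at time $t$, we split its source according to the distance $R$ from the spacetime origin. For $R\lesssim(m^2t)^{-1}$ the Klein-Gordon kernel can be replaced by the wave kernel. For larger $R$ the source produces an energy norm $O(R^{-1/2})$, and the Klein-Gordon bounds $m^{-1}t^{-3/2}R^{-1/2}$ sum to $O(t^{-1})$.

This argument tolerates no logarithmic loss in the factor $R^{-1/2}$. We obtain that factor from a spacetime $L^2$ estimate for null forms. Its proof foliates the interior of the light cone by hyperboloids and the exterior by null cones. The good derivative is measured in $L^\infty$, and the other derivative in $L^2$, with respect to the parameter of the leaves.

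Finally, our data allow only ``$3/2$ vector fields'', the borderline of the Sobolev inequality on a leaf. We write the solution as a sum of pieces on which a vector field costs a dyadic factor $\lam$. At $s=5/2$ the sizes of these pieces need not be summable. We recover summability from the Strichartz estimate in the nonlinear terms, and from the oscillation of the Klein-Gordon kernel in the decay estimate.

Several tools are taken from earlier work. Energy and Sobolev estimates on hyperboloids come from \cite{K85,LM}, and weights in $r-t$ from \cite{A,LR}. Treating the interior and exterior by different foliations appears in \cite{LM2,KWY,HS,Z1}. Spacetime $L^2$ estimates for null forms go back to \cite{KM}, and our pairing of norms is in the spirit of the null frame norms of \cite{T}. The decomposition in $\lam$ is that of the $J$-method of real interpolation \cite{BL}.

\subsection{Main theorem}

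\begin{theorem}\label{main}
Let $s\ge5/2$ and $\sigma>3/2$. There are $\eps_0,C>0$, depending only on $\sigma$ and the coefficients of $\Qc$, with the following property. For any masses $m_1,\dots,m_{N_0}\in[0,1]$ and any data with $\|f\|_{s,\sigma}\le\eps\le\eps_0$, problem \eqref{model} has a unique solution with $(v,\del_tv)\in C([0,\infty);H^s\times H^{s-1})$, and
\begin{equation}\label{decay}
|v_i(t,x)|\le\frac{C\eps}{1+t+m_it^{3/2}}.
\end{equation}
Moreover, there are finite energy solutions of $-\Box v_i^++m_i^2v_i^+=0$ such that
\begin{equation}\label{scat}
\|\del(v_i-v_i^+)(t)\|_{L^2}+\|m_i(v_i-v_i^+)(t)\|_{L^2}\le C\eps^2(1+t)^{-1/2}.
\end{equation}
\end{theorem}

Neither condition on $(s,\sigma)$ can be relaxed.

\begin{theorem}\label{sharp}
Fix any system \eqref{model} with $m_i>0$ for some $i$, and suppose that $s<5/2$ or $\sigma\le3/2$. Then there are data $f^{(n)}\in C_c^\infty$ with $\|f^{(n)}\|_{s,\sigma}\to0$ whose solutions $v^{(n)}$ are global and satisfy
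\[
\limsup_{t\to\infty}\,t^{3/2}\|v_i^{(n)}(t)\|_{L^\infty}\longrightarrow\infty\qquad(n\to\infty).
\]
If $s<5/2$, the data can be taken supported in the unit ball.
\end{theorem}

Thus smallness of $\|f\|_{s,\sigma}$ gives global solutions obeying \eqref{decay} for all masses if and only if $s\ge5/2$ and $\sigma>3/2$. We do not claim that this range is optimal for global existence alone.

The next result includes the limit in which some or all of the masses vanish. It complements the energy estimate in \cite[Theorem 1.2]{D2}, which has the better rate $m^2$ but grows with time.

\begin{theorem}\label{conv}
In the setting of Theorem \ref{main}, with $\eps_0$ small enough, let $v,v'$ have the same data and masses $(m_i),(m_i')$. Put $d=\max_i|m_i-m_i'|$. Then
\[
\|\del(v-v')(t)\|_{L^2}\lesssim\eps\,d\,t,\qquad \sup_{t\ge0,\ x\in\RR^3}|v-v'|\lesssim\eps\,d^{1/2}.
\]
\end{theorem}

\subsection{Outline}

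Section \ref{s2} sets up the norms and the basic inequalities. Section \ref{s3} contains the two linear decay estimates. Theorem \ref{main} is proved in Sections \ref{s4} and \ref{s5}, Theorem \ref{sharp} in Section \ref{s6}, and Theorem \ref{conv} in Section \ref{s7}.

\section{Preliminaries}\label{s2}

\subsection{Basic notation}

We work in $\{t\ge0\}$ and write $L^pL^{p'}$ for $L^p_tL^{p'}_x$. The letters $K,R,T,\lam,\mu,\nu$ denote numbers in $\{1,2,4,\dots\}$. The symbol $\Gamma$ stands for the fields $L_a=t\del_a+x_a\del_t$ and $\Omega_{ab}=x_a\del_b-x_b\del_a$. Put $r=|x|$ and
\[
\theta=\max(t,r),\quad q=(r-t)_+,\quad w=1+q,\quad \omega=x/\theta,\quad \kappa=1-|\omega|^2,\quad \ud_a=\del_a+\omega_a\del_t.
\]
A \emph{leaf} $\Sigma$ is a hyperboloid $\{t^2=\rho^2+r^2\}$ with $\rho>0$, or a cone $\{r-t=q\}$ with constant $q\ge0$. The leaves partition the half-space. We parametrise each leaf by $x$ and integrate with $dx$. On a leaf, $w$ is constant and $\ud_a$ is the derivative in the coordinate $x_a$.

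Let $A_1=\{\theta\le2\}$ and $A_T=\{T/2\le\theta\le2T\}$ for $T\ge2$. Take a smooth $\psi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set $\Psi_T=\psi(t/T)\psi(r/T)$. Then $\chi_1=\Psi_1$ and $\chi_T=\Psi_T-\Psi_{T/2}$ form a partition of unity, $\chi_T$ is supported in $A_T$, and each $\del^I\Gamma^J\chi_T$ is bounded uniformly in $T$.

Consider the linear problem
\begin{equation}\label{lin}
-\Box u+m^2u=F,\qquad (u,\del_tu)(0)=f,\qquad m\in[0,1].
\end{equation}
The full and the good derivatives of $u$ are
\[
Du=(\del_tu,\nabla u,mu),\qquad Gu=(\kappa\del_tu,\ud_1u,\ud_2u,\ud_3u,mu).
\]
For $k=0,1,2$ and $\Dc\in\{D,G\}$ define
\[
|F|_k=\sum_{|I|+|J|\le k}w^{k-|J|}|\del^I\Gamma^JF|,\qquad
|u|_{\Dc,k}=\sum_{|I|+|J|\le k}w^{k-|J|}|\Dc\,\del^I\Gamma^Ju|.
\]
These quantities increase with $k$, and
\begin{equation}\label{crude}
|\chi_TF|_k\lesssim|F|_k,\qquad\quad |F|_k\lesssim T^k\sum_{|I|\le k}|\del^IF|\quad\text{on }\{\theta\le4T\}.
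\end{equation}
For a spacetime norm $Y$ put
\[
[F]_{\lam,Y}=\sum_{k=0}^2\lam^{3/2-k}\big\||F|_k\big\|_Y,\qquad [f]_\lam=\sum_{k=0}^2\lam^{3/2-k}\|f\|_{k+1,k}.
\]
We measure a solution of \eqref{lin} through its data and source:
\[
E_k(u)=\|f\|_{k+1,k}+\big\||F|_k\big\|_{L^1L^2},\qquad
\|u\|_\lam=\sum_{k=0}^2\lam^{3/2-k}E_k(u)=[f]_\lam+[F]_{\lam,L^1L^2}.
\]
Each $\|\cdot\|_\lam$ is a complete norm on the space $X_m$ of solutions with $E_2(u)<\infty$. For vector-valued functions, each component is measured with its own mass.

By truncation with $\Psi_T$ and mollification, smooth compactly supported pairs $(f,F)$ are dense for each norm $E_k$. (The source need not vanish at $t=0$.) It therefore suffices to prove the linear and bilinear estimates below for such pairs.

\subsection{Energy estimates}

\begin{lemma}\label{energy}
For $k\le2$,
\[
\sup_t\big\||u|_{D,k}(t)\big\|_{L^2}+\sup_\Sigma\big\||u|_{G,k}\big\|_{L^2(\Sigma)}\lesssim E_k(u).
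\]
\end{lemma}

\begin{proof}
Let $W=w^{2j}$ with $j\ge0$. This is a nondecreasing function of $r-t$, so
\[
\del_t(W|Du|^2)-2\nabla\cdot(W\del_tu\nabla u)=2WF\del_tu-W'(|Du|^2+2\del_tu\,\del_ru)\le2WF\del_tu.
\]
Integrate over $\{0\le t\le\phi(x)\}$, where $\phi\ge0$ is bounded and $|\nabla\phi|\le1$. The integrand on the upper boundary is
\[
W\big((1-|\nabla\phi|^2)(\del_tu)^2+|\nabla u+\nabla\phi\,\del_tu|^2+m^2u^2\big).
\]
Constant $\phi$ gives $\|w^jDu\|_{L^\infty L^2}\lesssim\|w^jDu(0)\|_{L^2}+\|w^jF\|_{L^1L^2}$. Next take $\phi=\min(n,\sqrt{\rho^2+r^2})$ or $\phi=\min(n,(r-q)_+)$ and let $n\to\infty$. On the leaf $\nabla\phi=\omega$, and $\kappa^2\le\kappa$. Hence $\|w^jGu\|_{L^2(\Sigma)}$ obeys the same bound.

Apply this to $\del^I\Gamma^Ju$ with $j=k-|J|$. The initial terms are bounded by $\sum_{|I|\le k+1}\|\jx^k\del^Iu(0)\|_{L^2}$. Using the equation to eliminate higher time derivatives, this is at most a constant times
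\[
\|f\|_{k+1,k}+\sum_{|I|\le k-1}\|\jx^k\del^IF(0)\|_{L^2}.
\]
Since $w\sim\jx$ for $t\le1$, the fundamental theorem of calculus bounds the last sum by $C\int_0^1\||F|_k\|_{L^2}\,dt$.
\end{proof}

\subsection{Estimates for null forms}

Below, $Q$ is any of $Q_0,Q_{\alpha\beta}$. Its two arguments may have different masses.

\begin{lemma}\label{null}
For $k\le2$,
\[
|Q(u,u')|_k\lesssim\sum_{k_1+k_2=k}\big(|u|_{G,k_1}|u'|_{D,k_2}+|u|_{D,k_1}|u'|_{G,k_2}\big).
\]
\end{lemma}

\begin{proof}
Substitute $\del_a=\ud_a-\omega_a\del_t$. The coefficient of $\del_tu\,\del_tu'$ is $-\kappa$ in $Q_0$ and $0$ in $Q_{\alpha\beta}$, and every other term contains some $\ud_a$. This proves the case $k=0$.

By the usual commutation rules \cite{So}, $\del^I\Gamma^JQ(u,u')$ is a linear combination of null forms in $\del^{I_1}\Gamma^{J_1}u$ and $\del^{I_2}\Gamma^{J_2}u'$, with $|I_1|+|I_2|\le|I|$ and $|J_1|+|J_2|\le|J|$. Choose $k_l\ge|I_l|+|J_l|$ with $k_1+k_2=k$. Then $w^{k-|J|}\le w^{k_1-|J_1|}w^{k_2-|J_2|}$, and the claim follows.
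\end{proof}

\subsection{Sobolev-type inequalities}

Let $T\ge2$ and let $\Sigma$ meet $A_T$. Denote by $\Sigma^T$ the part of $\Sigma$ lying over
\[
O=\begin{cases}
\{r\le3T\}&\text{for a hyperboloid with }T/4\le\rho\le2T,\\
\{T/4\le r\le3T\}&\text{for a hyperboloid with }\rho<T/4,\\
\{\max(q,T/4)\le r\le3T\}&\text{for a cone (here }q\le2T).
\end{cases}
\]
Then $\Sigma\cap A_T\subset\Sigma^T\subset\{T/4\le\theta\le4T\}$. Give this family of leaves the measure $d\Sigma$ equal to $T^{-1}\rho\,d\rho$ on hyperboloids and $dq$ on cones. Since $dt\,dx$ equals $(\rho/t)\,d\rho\,dx$ and $dq\,dx$ respectively,
\begin{equation}\label{coarea}
\|g\|_{L^2(A_T)}^2\lesssim\int\|g\|^2_{L^2(\Sigma^T)}\,d\Sigma\lesssim T\|g\|^2_{L^\infty L^2}.
\end{equation}

Put $\|g\|_{H^l_T}=\sum_{j\le l}T^j\|\nabla^jg\|_{L^2(O)}$. The set $O/T$ is the ball of radius $3$, or a shell with outer radius $3$ and inner radius in $[1/4,2]$. The Sobolev, H\"older and Agmon inequalities hold uniformly on these sets, and scaling gives
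\begin{equation}\label{sob}
\begin{gathered}
\|g\|_{L^6}\lesssim T^{-1}\|g\|_{H^1_T},\qquad \|g\|_{L^3}\lesssim T^{-1/2}\|g\|_{H^0_T}^{1/2}\|g\|_{H^1_T}^{1/2},\\
\|g\|_{L^\infty}\lesssim T^{-3/2}\|g\|_{H^1_T}^{1/2}\|g\|_{H^2_T}^{1/2}.
\end{gathered}
\end{equation}

\begin{lemma}\label{leaf}
For $\Dc\in\{D,G\}$ let $n^\Dc_\lam(u)=\sum_{k=0}^2\lam^{3/2-k}\||u|_{\Dc,k}\|_{L^2(\Sigma^T)}$. Then
\begin{equation}\label{Lp}
\big\||u|_{\Dc,k}\big\|_{L^p(\Sigma^T)}\lesssim T^{3/p-3/2}\lam^{k-3/p}\,n^\Dc_\lam(u)
\end{equation}
if $p=2$ and $k\le2$, if $p\in\{3,6\}$ and $k\le1$, or if $p=\infty$ and $k=0$. Moreover,
\begin{equation}\label{nn}
\sup_\Sigma n^G_\lam(u)\lesssim\|u\|_\lam,\qquad\int n^D_\lam(u)^2\,d\Sigma\lesssim T\|u\|_\lam^2.
\end{equation}
\end{lemma}

\begin{proof}
Freeze $q$ at its value on $\Sigma$ and let $Y_b=L_b+q\del_b$. On $\Sigma$ we have $Y_b=\theta\ud_b$, and
\begin{gather*}
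Y_b\theta=\theta\omega_b,\qquad Y_b\omega_a=\delta_{ab}-\omega_a\omega_b,\qquad Y_b\ud_au=\ud_aY_bu-\omega_a\ud_bu,\\
Y_b(\kappa\del_tu)=\kappa\del_tY_bu-\kappa\ud_bu-\omega_b\kappa\del_tu.
\end{gather*}
Thus $Y_b\Dc u=\Dc Y_bu+B_b(\omega)\Dc u$ with a polynomial matrix $B_b$. (For $\Dc=D$ the matrix is constant.) When a product of the $Y_b$ is expanded, each factor $q$ comes with a translation in place of a boost, so it is absorbed by the weights in $|u|_{\Dc,k}$. Therefore each $g=w^{k-|J|}\Dc\del^I\Gamma^Ju|_\Sigma$ with $|I|+|J|\le k$ satisfies
\begin{equation}\label{tang}
\|g\|_{H^l_T}\lesssim\big\||u|_{\Dc,k+l}\big\|_{L^2(\Sigma^T)}\le\lam^{k+l-3/2}n_\lam^\Dc(u),\qquad k+l\le2.
\end{equation}
Now \eqref{sob} gives \eqref{Lp}. Lemma \ref{energy} and \eqref{coarea} give \eqref{nn}.
\end{proof}

\begin{lemma}\label{point}
Let $u\in X_m$. For $t\le2$ we have $|u|\lesssim\lam^{-1}\|u\|_\lam$. For $t\ge2$,
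\begin{align}
m|u|&\lesssim t^{-3/2}\|u\|_\lam,\label{p1}\\
|u|&\lesssim t^{-1/2}\lam^{-1}\|u\|_\lam\qquad\text{if }u(0)=0.\label{p2}
\end{align}
\end{lemma}

\begin{proof}
Note that $(E_0(u)E_1(u))^{1/2}\le\lam^{-1}\|u\|_\lam$. The first claim then follows from $\|u\|_{L^\infty}^2\lesssim\|\nabla u\|_{L^2}\|\nabla^2u\|_{L^2}$ on $\RR^3$.

For $t\ge2$ choose $T$ with $T\le\theta<2T$ and the leaf $\Sigma$ through the point. Since $m|u|\le|Gu|$, Lemma \ref{leaf} gives \eqref{p1}. By \eqref{tang} and Lemma \ref{energy},
\begin{equation}\label{grad}
T^l\|\nabla^l(u|_\Sigma)\|_{L^2(O)}\lesssim TE_{l-1}(u),\qquad l=1,2.
\end{equation}
If $u(0)=0$, then also
\begin{equation}\label{zero}
\|u\|_{L^2(\Sigma^T)}\le\int_0^{4T}\|\del_tu\|_{L^2}\,dt\lesssim TE_0(u).
\end{equation}
The last inequality of \eqref{sob} now gives \eqref{p2}.
\end{proof}

We also use the estimate of Strichartz \cite{St}: on any slab $[0,S]\times\RR^3$,
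\begin{equation}\label{str}
\|\del u\|_{L^4L^4}\lesssim\|\del u(0)\|_{H^{1/2}}+\|\Box u\|_{L^1H^{1/2}}.
\end{equation}

\begin{lemma}\label{strlem}
On $[0,2T]\times\RR^3$,
\[
\|\del\del^Iu\|_{L^4L^4}\lesssim T\lam^{|I|-1}\|u\|_\lam\quad(|I|\le1),\qquad\|\del u\|_{L^4L^\infty}\lesssim T\lam^{-1/4}\|u\|_\lam.
\]
\end{lemma}

\begin{proof}
Apply \eqref{str} to $-\Box\del^Iu=\del^IF-m^2\del^Iu$. By Lemma \ref{energy}, $m^2\le m$ and $\|g\|_{H^{1/2}}^2\le\|g\|_{L^2}\|g\|_{H^1}$, the right side is $\lesssim T(E_{|I|}(u)E_{|I|+1}(u))^{1/2}$. This is the first bound. The second follows from $\|g\|_{L^\infty}\lesssim\|g\|_{L^4}^{1/4}\|\nabla g\|_{L^4}^{3/4}$.
\end{proof}

\section{Mass independent pointwise estimates for Klein-Gordon equations}\label{s3}

Fix $(t,x)$ and put $z=(t-\tau)^2-|x-y|^2$. The classical formula for the solution of \eqref{lin} with zero data is
\begin{equation}\label{kernel}
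u(t,x)=\int_0^t\!\!\int_{|x-y|=t-\tau}\frac{F(\tau,y)}{4\pi(t-\tau)}\,dS\,d\tau-\int_0^t\!\!\int_{z>0}\frac{mJ_1(m\sqrt z)}{4\pi\sqrt z}F(\tau,y)\,dy\,d\tau.
\end{equation}
We call the first term the \emph{wave part}. The Bessel functions satisfy $|J_0(\zeta)|+|J_1(\zeta)|\lesssim\zeta^{-1/2}$ and $|J_1(\zeta)|\le\zeta/2$ for $\zeta>0$. In particular, the second term is $O(m^2\|F\|_{L^1L^1})$.

A source supported in $\{\theta\le3R\}$ can be approximated by smooth ones supported in $\{\theta<4R\}$. We do so without comment when using \eqref{kernel}.

\subsection{Decay at the wave rate}

\begin{proposition}\label{wave}
Let $u\in X_m$ have zero data, and suppose that $[F]_{\lam,L^2(A_R)}\le B/R$ for all $R$. Then
\[
|u(t,x)|\lesssim B\lam^{-1/4}t^{-1},\qquad t\ge2.
\]
\end{proposition}

\begin{proof}
Take $B=1$. Write $u=\sum_Ru_R$, where $u_R$ has zero data and source $F_R=\chi_RF$. Then
\[
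\big\||F_R|_k\big\|_{L^2}\lesssim\lam^{k-3/2}R^{-1},\qquad\|u_R\|_\lam\lesssim R^{-1/2}.
\]
By \eqref{p2}, the terms with $R\ge t/32$ sum to $O(\lam^{-1}t^{-1})$. From now on let $R<t/32$.

\emph{The wave part.} The wave part $W_R$ of $u_R$ vanishes unless $|t-r|\le8R$, and in that case $r\ge t/2$. Let $F_R^*(\tau,r')=\sup_{|y|=r'}|F_R(\tau,y)|$. As in \cite{J}, positivity of the wave kernel and the formula for radial solutions give
\[
|W_R(t,x)|\le\frac1{2r}\int_0^t\int_{|r-t+\tau|}^{r+t-\tau}F_R^*(\tau,r')\,r'\,dr'\,d\tau.
\]
Only the set where $\tau,r'\le4R$ and $r'-\tau\ge-|t-r|$ contributes. The integral of $w^{-1/2}$ over this set is $\lesssim R(|t-r|+R^{1/2})$. On the other hand, the inequality $\|g\|^2_{L^\infty(\mathbb S^2)}\lesssim\|g\|_{L^2(\mathbb S^2)}\|g\|_{H^2(\mathbb S^2)}$ gives
\[
\iint w^{1/2}(F_R^*)^2\,r'^2\,dr'\,d\tau\lesssim\|w^{1/2}F_R\|_{L^2}\big\||F_R|_2\big\|_{L^2}\lesssim\lam^{-1/2}R^{-2}.
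\]
Here we used $\|w^{1/2}F_R\|_{L^2}^2\le\|F_R\|_{L^2}\||F_R|_1\|_{L^2}$. By Cauchy--Schwarz,
\[
\sum_{R<t/32}|W_R|\lesssim\lam^{-1/4}t^{-1}\sum_{R\ge|t-r|/8}\Big(\frac{|t-r|}R+R^{-1/2}\Big)^{1/2}\lesssim\lam^{-1/4}t^{-1}.
\]
This finishes the proof if $m=0$.

\emph{The effect of the mass.} Let $m>0$ and $\zeta_R=m^2tR$. By \eqref{kernel} and \eqref{p1} respectively,
\[
|u_R-W_R|\lesssim m^2R^2\|F_R\|_{L^2}\lesssim t^{-1}\lam^{-3/2}\zeta_R,\qquad
|u_R|\lesssim m^{-1}t^{-3/2}R^{-1/2}=t^{-1}\zeta_R^{-1/2}.
\]
Use the first bound when $\zeta_R\le\lam$ and the second when $\zeta_R>\lam$. Both geometric sums are $O(\lam^{-1/2}t^{-1})$.
\end{proof}

\subsection{Decay at the Klein-Gordon rate}

Estimate \eqref{p1} has no gain in $\lam$. The next result shows that, for localised sources, only a few values of $\lam$ matter at any given point.

\begin{proposition}\label{KG}
Fix $R$. For each $\lam$ let $u_\lam\in X_m$ have zero data and a source $F_\lam$ supported in $\{\theta\le3R\}$, with $\|u_\lam\|_\lam+[F_\lam]_{\lam,L^2L^2}\le B$. Then
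\[
m\sum_\lam|u_\lam(t,x)|\lesssim B\log(2R)\,t^{-3/2},\qquad t\ge2.
\]
\end{proposition}

\begin{proof}
Take $B=1$ and $m>0$. We claim that there is $\Xi=\Xi(t,x,m,R)>0$, independent of $\lam$, such that
\begin{equation}\label{off}
m\,t^{3/2}|u_\lam(t,x)|\lesssim R^3\min(\lam/\Xi,\,\Xi/\lam)^{1/2}.
\end{equation}
The proposition follows by using \eqref{p1} for the $O(\log2R)$ values of $\lam$ in $[R^{-6}\Xi,R^6\Xi]$, and \eqref{off} for the others.

If $t\le32R$, then \eqref{p2} gives \eqref{off} with $\Xi=1$. If $t>32R$ and $r\le t/2$, then $z\sim t^2$ on the support of $F_\lam$. Formula \eqref{kernel} gives $|u_\lam|\lesssim t^{-3/2}\|F_\lam\|_{L^1L^1}\lesssim t^{-3/2}R^2\lam^{-3/2}$, and again $\Xi=1$ works.

It remains to treat $t>32R$ and $t/2<r\le t+4R$, since $u_\lam$ vanishes for larger $r$. Rotate coordinates so that $x=(r,0,0)$. Define
\[
\Phi_1(z)=\mathbf 1_{z>0}\,J_0(m\sqrt z),\qquad\Phi_2(z)=\mathbf 1_{z>0}\,\frac{2\sqrt z}mJ_1(m\sqrt z).
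\]
Then $\Phi_2'=\Phi_1$, and the full kernel in \eqref{kernel} is the distribution $\Phi_1'(z)/(2\pi)$. On the set $V=\{0\le\tau<4R,\ |y|<4R\}$ we have $\del_{y_1}z=2(r-y_1)\sim t$. Integrating by parts $k$ times in $y_1$ gives
\begin{equation}\label{ibp}
|u_\lam(t,x)|\lesssim t^{-k}\|\Phi_k(z)\|_{L^2(V)}\sum_{j\le k}\|\del_1^jF_\lam\|_{L^2}\lesssim t^{-k}\lam^{k-3/2}\|\Phi_k(z)\|_{L^2(V)},\quad k=1,2.
\end{equation}

Put $U=1+|t-r|$. In the product $z=(t-\tau-|x-y|)(t-\tau+|x-y|)$, the first factor differs from $t-r$ by at most $8R$ on $V$, and the second is comparable to $t$. Hence $|z|\lesssim RtU$. Also
\[
\int_V|z|^{-1/2}\,dy\,d\tau\lesssim R^4(tU)^{-1/2}.
\]
Indeed, if $|t-r|\ge16R$, then $|z|\gtrsim tU$. Otherwise $U\lesssim R$, and $\del_{y_1}z\sim t$ bounds the integral in $y_1$ by $C(R/t)^{1/2}\lesssim R(tU)^{-1/2}$.

Since $|\Phi_1|\lesssim m^{-1/2}|z|^{-1/4}$ and $|\Phi_2|\lesssim m^{-3/2}|z|^{1/4}$, we obtain
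\[
\|\Phi_1(z)\|_{L^2(V)}\lesssim R^2m^{-1/2}(tU)^{-1/4},\qquad\|\Phi_2(z)\|_{L^2(V)}\lesssim R^{9/4}m^{-3/2}(tU)^{1/4}.
\]
Inserting these in \eqref{ibp} proves \eqref{off} with $\Xi=m(t/U)^{1/2}$.
\end{proof}

\section{Proof of the global existence result}\label{s4}

\subsection{The bilinear estimate}

\begin{proposition}\label{bil}
Let $u\in X_m$ and $u'\in X_{m'}$ with $m,m'\in[0,1]$, and let $\mu\le\lam$. For every $T$,
\[
[Q(u,u')]_{\lam,L^2(A_T)}\lesssim T^{-1}\min(1,T^5\mu^{-1/4})\,\|u\|_\lam\|u'\|_\mu.
\]
\end{proposition}

The order of the arguments is immaterial, since $Q$ is symmetric or antisymmetric.

\begin{proof}
Normalise $\|u\|_\lam=\|u'\|_\mu=1$.

\emph{The bound $T^{-1}$ for $T\ge2$.} Estimate the products in Lemma \ref{null} on $\Sigma^T$ in $L^{p_1}\times L^{p_2}$, where
\[
(p_1,p_2)=(2,\infty),\ (6,3),\ (\infty,2)\qquad\text{for }k_2=0,\ 1,\ 2\text{ respectively}.
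\]
In each case \eqref{Lp} applies and $k_2-3/p_2\ge0$, so that $\lam^{k_1-3/p_1}\mu^{k_2-3/p_2}\le\lam^{k-3/2}$. Therefore
\[
\sum_{k=0}^2\lam^{3/2-k}\big\||Q(u,u')|_k\big\|_{L^2(\Sigma^T)}\lesssim T^{-3/2}\big(n_\lam^G(u)\,n_\mu^D(u')+n_\lam^D(u)\,n_\mu^G(u')\big).
\]
Take the $L^2(d\Sigma)$ norm. By \eqref{coarea} and \eqref{nn}, the result is $O(T^{-3/2}T^{1/2})$.

\emph{The bound $T^4\mu^{-1/4}$ for $T\ge1$.} Let $|I_1|+|I_2|\le k\le2$. Lemmas \ref{energy} and \ref{strlem} bound the $L^2(A_T)$ norm of $|\del\del^{I_1}u|\,|\del\del^{I_2}u'|$ by a constant times
\[
\begin{array}{lll}
T^{5/4}\lam^{k-3/2}\mu^{-1/4}&\text{if }|I_2|=0,&\text{using }L^\infty L^2\times L^2L^\infty,\\[2pt]
T^2\lam^{k-2}&\text{if }|I_2|=1,&\text{using }L^4L^4\times L^4L^4,\\[2pt]
T^{5/4}\lam^{-1/4}\mu^{1/2}&\text{if }|I_2|=2,&\text{using }L^2L^\infty\times L^\infty L^2.
\end{array}
\]
Since $\mu\le\lam$, each is at most $T^2\lam^{k-3/2}\mu^{-1/4}$. Now use \eqref{crude}. For $T=1$ this bound alone is the assertion.
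\end{proof}

We will combine the proposition with the elementary inequalities
\begin{equation}\label{sums}
\sum_{\mu\le\lam}\min(1,T^5\mu^{-1/4})\lesssim\log(2\min(T,\lam)),\qquad
\|g\|_{L^1L^2}\lesssim\sum_TT^{1/2}\|g\|_{L^2(A_T)}.
\end{equation}

\subsection{Construction of the solution}

\begin{proposition}\label{exist}
There is $\delta_0>0$, independent of the masses, with the following property. If $f=\sum_\lam f_\lam$ and $\sup_\lam[f_\lam]_\lam\le\delta\le\delta_0$, then \eqref{model} has a global solution $v=\sum_\lam v_\lam$. Here $v_\lam$ has data $f_\lam$ and a source $F_\lam$, and
\begin{equation}\label{bounds}
\|v_\lam\|_\lam\le2[f_\lam]_\lam,\qquad[F_\lam]_{\lam,L^2(A_T)}\lesssim\delta^2\,T^{-1}\log(2\min(T,\lam)).
\end{equation}
\end{proposition}

\begin{proof}
Work in the Banach space of sequences $(v_\lam)$ in $\prod_iX_{m_i}$ with norm $\sup_\lam\|v_\lam\|_\lam$. Map such a sequence to the sequence of solutions with data $f_\lam$ and sources
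\[
F_\lam=\sum_{\max(\mu,\nu)=\lam}\Qc(v_\mu,v_\nu).
\]
Proposition \ref{bil} and \eqref{sums} give
\begin{align*}
[F_\lam]_{\lam,L^2(A_T)}&\lesssim T^{-1}\log(2\min(T,\lam))\,\|v_\lam\|_\lam\sup_\mu\|v_\mu\|_\mu,\\
[F_\lam]_{\lam,L^1L^2}&\lesssim\|v_\lam\|_\lam\sup_\mu\|v_\mu\|_\mu.
\end{align*}
The same argument shows that the underlying bilinear map is bounded on this Banach space. For small $\delta_0$, our map is therefore a contraction of the ball of radius $2\delta$. Its fixed point satisfies $\|v_\lam\|_\lam\le[f_\lam]_\lam+C\delta\|v_\lam\|_\lam$, which gives \eqref{bounds}.

Each partial sum $\sum_{\lam\le\Lambda}v_\lam$ solves the equations in \eqref{model}. Since $E_1(v_\lam)\le2\delta\lam^{-1/2}$, the series for $(v,\del_tv)$ converges in $C([0,S];H^2\times H^1)$ for every $S$. The limit solves \eqref{model}, and $E_1(v)\lesssim\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, except for \eqref{decay}]
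\emph{Decomposition of the data.} Let $P_K$ be the inhomogeneous Littlewood--Paley projections. Put
\[
f_{R,K}=\chi_R(0,\cdot)\,\jx^{-\sigma}P_K(\jx^\sigma f),\qquad c_K=\|P_K(\jx^\sigma f)\|_{5/2,0},\qquad f_\lam=\sum_{RK=\lam}f_{R,K}.
\]
Then $f=\sum_\lam f_\lam$, $\sum_Kc_K^2\lesssim\eps^2$, and
\begin{equation}\label{data}
\|f_{R,K}\|_{k+1,k}+R^k\|f_{R,K}\|_{k+1,0}\lesssim R^{k-\sigma}K^{k-3/2}c_K,\qquad k\le2.
\end{equation}
The supports of the $\chi_R$ have bounded overlap, so
\[
\sum_\lam[f_\lam]_\lam^2\lesssim\sum_{R,K}R^{3-2\sigma}c_K^2\lesssim\eps^2.
\]
Proposition \ref{exist} thus applies with $\delta=C\eps$.

\emph{Regularity and uniqueness.} Lemma \ref{energy} with $k=0$ and $k=2$ gives
\[
K^{3/2}\|P_K\del v_\lam(t)\|_{L^2}\lesssim\min\big((K/\lam)^{3/2},(\lam/K)^{1/2}\big)\,[f_\lam]_\lam.
\]
By Schur's test, $\sum_\lam\del v_\lam$ converges in $H^{3/2}$ uniformly in $t$. Hence $(v,\del_tv)\in C([0,\infty);H^{5/2}\times H^{3/2})$.

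For any solution in this class, the product estimate $H^{3/2}\cdot H^{3/2}\subset H^{4/3}$ shows that $\Box v\in L^\infty_{\rm loc}H^{4/3}$. Apply \eqref{str} to $\langle\nabla\rangle^{5/6}v$. Since $5/6>3/4$, Sobolev embedding gives $\del v\in L^4_{\rm loc}L^\infty$. Uniqueness now follows from the energy inequality and Gronwall's lemma.

If $s>5/2$, the standard local $H^s$ solution coincides with $v$. It extends to all times, by Gronwall's lemma and $\|\Qc(v,v)\|_{H^{s-1}}\lesssim\|\del v\|_{L^\infty}\|\del v\|_{H^{s-1}}$.

\emph{Scattering.} By \eqref{bounds},
\[
\|\Qc(v,v)\|_{L^2(A_T)}\lesssim\eps^2T^{-1}\sum_\lam\lam^{-3/2}\log(2\lam)\lesssim\eps^2T^{-1}.
\]
Summing over $T\ge t/2$ gives $\int_t^\infty\|\Qc(v,v)\|_{L^2}\,d\tau\lesssim\eps^2(1+t)^{-1/2}$. The free flow preserves $\|Du\|_{L^2}$, so Duhamel's formula yields $v^+$ and \eqref{scat}.
\end{proof}

\section{Proof of the uniform pointwise decay result}\label{s5}

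\subsection{The nonlinear part}

\begin{proposition}\label{nl}
The solution in Proposition \ref{exist} satisfies
\[
|v_i-v_i^\lin|\lesssim\delta^2(1+t+m_it^{3/2})^{-1}.
\]
\end{proposition}

\begin{proof}
We have $v_i-v_i^\lin=\sum_\lam u_\lam$, where $u_\lam$ has zero data and source $F_{\lam,i}$, and $\|u_\lam\|_\lam\lesssim\delta^2$. For $t\le2$, Lemma \ref{point} gives the result. Let $t\ge2$.

For fixed $\lam$, \eqref{bounds} allows us to apply Proposition \ref{wave} with $B=C\delta^2\log(2\lam)$. Thus
\[
|v_i-v_i^\lin|\lesssim\delta^2t^{-1}\sum_\lam\lam^{-1/4}\log(2\lam)\lesssim\delta^2t^{-1}.
\]
For fixed $R$, it allows us to apply Proposition \ref{KG} to the sources $\chi_RF_{\lam,i}$ with $B=C\delta^2R^{-1/2}\log(2R)$. Thus
\[
m_i|v_i-v_i^\lin|\lesssim\delta^2t^{-3/2}\sum_RR^{-1/2}\log^2(2R)\lesssim\delta^2t^{-3/2}.\qedhere
\]
\end{proof}

\subsection{The linear part}

\begin{proof}[Proof of \eqref{decay}]
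It remains to estimate $u=v_i^\lin$. Write $m=m_i$. For $t\le2$, Lemma \ref{point} applied to the pieces with data $f_\lam$ gives $|u|\lesssim\eps$. Let $t\ge2$.

Let $u_{R,K}$ be the free solution whose data are the $i$-th component of $f_{R,K}$. Choose a smooth function $\eta$ of time which vanishes near $0$ and equals $1$ on $[1,\infty)$. Then $\eta u_{R,K}$ has zero data and source
\[
F_{R,K}=2\eta'\del_tu_{R,K}+\eta''u_{R,K}.
\]
This source is supported in $[0,1]\times\{r\le3R\}$. The energy inequality and \eqref{data} give
\begin{equation}\label{FRK}
\sum_{|I|\le k}\|\del^IF_{R,K}\|_{L^\infty L^2}\lesssim\eps R^{-\sigma}K^{k-3/2},\qquad k\le2.
\end{equation}
Fix $R$, and set $u_\lam=\eta u_{R,\lam/R}$ for $\lam\ge R$ and $u_\lam=0$ otherwise. By \eqref{FRK} and \eqref{crude}, Proposition \ref{KG} applies with $B=C\eps R^{3/2-\sigma}$. Since $\sigma>3/2$, we can sum in $R$ and get
\[
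m|u|\lesssim\eps t^{-3/2}.
\]
When $m^2t\ge1$, this also gives $|u|\lesssim\eps t^{-1}$.

When $m^2t<1$, use \eqref{kernel}. The integral of $|g|$ over any sphere is at most $\|\nabla g\|_{L^1}$, as one sees by integrating along outward rays. Hence \eqref{FRK} with $k=1$ gives
\[
|u_{R,K}(t,x)|\lesssim(t^{-1}+m^2)\|F_{R,K}\|_{L^\infty W^{1,1}}\lesssim\eps t^{-1}R^{3/2-\sigma}K^{-1/2}.
\]
The sum over $R$ and $K$ is $O(\eps t^{-1})$. This completes the proof of Theorem \ref{main}.
\end{proof}

\section{Proof of the optimality result}\label{s6}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $m=m_i>0$. We take $f^0_i=g\in C_c^\infty(\RR^3)$ real, and all other components of the data zero. Put $\widehat g(\xi)=\int ge^{-\mathrm ix\cdot\xi}dx$ and $\xi_m=\sqrt{m^2+|\xi|^2}$. The Hessian of $\xi_m$ is positive definite with determinant $m^2\xi_m^{-5}$. For fixed $g$ and $\xi$, stationary phase gives
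\[
v_i^\lin(t,t\xi/\xi_m)=(2\pi t)^{-3/2}m^{-1}\xi_m^{5/2}\operatorname{Re}\big(e^{-\mathrm itm^2/\xi_m-3\pi\mathrm i/4}\,\widehat g(\xi)\big)+o(t^{-3/2}).
\]
Consequently
\begin{equation}\label{lower}
\limsup_{t\to\infty}\,mt^{3/2}\|v_i^\lin(t)\|_{L^\infty}\ge(2\pi)^{-3/2}\xi_m^{5/2}|\widehat g(\xi)|\qquad\text{for every }\xi.
\end{equation}
Fix a real $\varphi\in C_c^\infty(\{1/2<|x|<1\})$ with $\int\varphi=1$.

\emph{The case $\sigma\le3/2$.} Let
\[
g=n^{-3/4}\sum_{\lam<2^n}\lam^{-3}\varphi(x/\lam).
\]
The $n$ functions $\jx^\sigma\lam^{-3}\varphi(x/\lam)$ have disjoint supports and are bounded in every $H^l$, uniformly in $\lam$. So $\|f\|_{s,\sigma}=O(n^{-1/4})$. The same sum is a decomposition $f=\sum f_\lam$ with $[f_\lam]_\lam\lesssim n^{-3/4}$.

For large $n$, Propositions \ref{exist} and \ref{nl} give a global solution with $mt^{3/2}|v_i-v_i^\lin|\lesssim n^{-3/2}$. On the other hand $\widehat g(0)=n^{1/4}$, so \eqref{lower} at $\xi=0$ proves the claim.

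\emph{The case $s<5/2$.} Let $\lam=2^n$ and
\[
g=n\lam^{-5/2}\varphi(x)\cos(\lam x_1).
\]
Then $\|f\|_{s,\sigma}=O(n\lam^{s-5/2})\to0$ and $[f]_\lam\lesssim n$. Although the last bound is large, Proposition \ref{bil} with $\mu=\lam$ gives
\[
[\Qc(u,u')]_{\lam,L^1L^2}\lesssim\sum_TT^{-1/2}\min(1,T^5\lam^{-1/4})\,\|u\|_\lam\|u'\|_\lam\lesssim\lam^{-1/40}\|u\|_\lam\|u'\|_\lam.
\]
For large $n$, the Picard iteration for \eqref{model} is therefore a contraction on a ball $\{\|v\|_\lam\le Cn\}$. It gives a global solution with $\|v-v^\lin\|_\lam\lesssim n^2\lam^{-1/40}$. By \eqref{p1}, $mt^{3/2}|v_i-v_i^\lin|\lesssim n^2\lam^{-1/40}$ for $t\ge2$, and this tends to zero.

At $\xi=(\lam,0,0)$ we have $\widehat g(\xi)=\frac12n\lam^{-5/2}(1+o(1))$. The right side of \eqref{lower} is then $\gtrsim n$, which proves the claim.
\end{proof}

\section{Proof of the convergence result}\label{s7}

\begin{proof}[Proof of Theorem \ref{conv}]
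In Proposition \ref{bil}, divide by $\lam^{3/2}$ and let $\lam\to\infty$. This gives
\[
\|Q(u,u')\|_{L^2(A_T)}\lesssim T^{-1}\min(1,T^5\mu^{-1/4})\,E_0(u)\,\|u'\|_\mu,
\]
and by density this holds whenever $E_0(u)<\infty$. Summing over $T$ and over the pieces of $v$ and $v'$, we obtain
\begin{equation}\label{diff}
\|\Qc(u,v)\|_{L^1L^2}+\|\Qc(v',u)\|_{L^1L^2}\lesssim\eps E_0(u).
\end{equation}

The difference $h=v-v'$ has zero data and satisfies
\[
-\Box h_i+\min(m_i,m_i')^2h_i=\Qc_i(h,v)+\Qc_i(v',h)+(m_i'^2-m_i^2)\tilde v_i.
\]
Here $\tilde v_i$ is whichever of $v_i,v_i'$ has the larger mass. Lemma \ref{energy} bounds $\max(m_i,m_i')\|\tilde v_i(t)\|_{L^2}$ by $C\eps$, so the last term is $O(\eps d)$ in $L^\infty L^2$.

Let $h^S$ be the solution obtained by setting this source to zero for $t>S$. It equals $h$ on $[0,S]$, and $E_0(h^S)$ is finite. By \eqref{diff}, $E_0(h^S)\lesssim\eps dS+\eps E_0(h^S)$. Hence $E_0(h^S)\lesssim\eps dS$, and Lemma \ref{energy} gives the first assertion.

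For the second, recall that $E_1(v)+E_1(v')\lesssim\eps$. If $t\le2$, then
\[
|h|^2\lesssim\|\nabla h\|_{L^2}\|\nabla^2h\|_{L^2}\lesssim\eps^2d.
\]
If $t\ge2$, take a piece of leaf $\Sigma^T$ through the point. Applying \eqref{grad} and \eqref{zero} to $h^{4T}$ gives $\|h\|_{H^1_T}\lesssim\eps dT^2$. Applying \eqref{grad} to $v$ and $v'$ separately, and the first inequality of \eqref{zero} to $h$, gives $\|h\|_{H^2_T}\lesssim\eps T$. By \eqref{sob},
\[
|h|\lesssim T^{-3/2}(\eps dT^2)^{1/2}(\eps T)^{1/2}=\eps d^{1/2}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{A} S. Alinhac, The null condition for quasilinear wave equations in two space dimensions I, Invent. Math. 145 (2001).

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces}, Springer, 1976.

\bibitem{C} D. Christodoulou, Global solutions of nonlinear hyperbolic equations for small initial data, Comm. Pure Appl. Math. 39 (1986).

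\bibitem{D1} S. Dong, The zero mass problem for Klein-Gordon equations, arXiv:1905.08620.

\bibitem{D2} S. Dong, The zero mass problem for Klein-Gordon equations: quadratic null interactions, Forum Math. Sigma 10 (2022). Statements are quoted from arXiv:2004.10467.

\bibitem{DLW} S. Dong, P. G. LeFloch and Z. Wyatt, Global evolution of the U(1) Higgs boson: nonlinear stability and uniform energy bounds, Ann. Henri Poincar\'e 22 (2021).

\bibitem{DW} S. Dong and Z. Wyatt, Stability of a coupled wave-Klein-Gordon system with quadratic nonlinearities, arXiv:1811.10022.

\bibitem{G} V. Georgiev, Global solution of the system of wave and Klein-Gordon equations, Math. Z. 203 (1990).

\bibitem{HS} C. Huneau and A. Stingo, Global well-posedness for a system of quasilinear wave equations on a product space, Anal. PDE 17 (2024).

\bibitem{J} F. John, Blow-up of solutions of nonlinear wave equations in three space dimensions, Manuscripta Math. 28 (1979).

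\bibitem{Ka} S. Katayama, Global existence for coupled systems of nonlinear wave and Klein-Gordon equations in three space dimensions, Math. Z. 270 (2012).

\bibitem{K85} S. Klainerman, Global existence of small amplitude solutions to nonlinear Klein-Gordon equations in four space-time dimensions, Comm. Pure Appl. Math. 38 (1985).

\bibitem{K86} S. Klainerman, The null condition and global existence to nonlinear wave equations, Lectures in Appl. Math. 23, Amer. Math. Soc., 1986.

\bibitem{KM} S. Klainerman and M. Machedon, Space-time estimates for null forms and the local existence theorem, Comm. Pure Appl. Math. 46 (1993).

\bibitem{KWY} S. Klainerman, Q. Wang and S. Yang, Global solution for massive Maxwell-Klein-Gordon equations, Comm. Pure Appl. Math. 73 (2020).

\bibitem{LM} P. G. LeFloch and Y. Ma, \emph{The hyperboloidal foliation method}, World Scientific, 2014; arXiv:1411.4910.

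\bibitem{LM2} P. G. LeFloch and Y. Ma, The Euclidian-hyperboidal foliation method and the nonlinear stability of Minkowski spacetime, arXiv:1712.10048.

\bibitem{LR} H. Lindblad and I. Rodnianski, The global stability of Minkowski space-time in harmonic gauge, Ann. of Math. 171 (2010).

\bibitem{Sh} J. Shatah, Normal forms and quadratic nonlinear Klein-Gordon equations, Comm. Pure Appl. Math. 38 (1985).

\bibitem{So} C. D. Sogge, \emph{Lectures on non-linear wave equations}, 2nd ed., International Press, 2008.

\bibitem{St} R. S. Strichartz, Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations, Duke Math. J. 44 (1977).

\bibitem{T} D. Tataru, On global existence and scattering for the wave maps equation, Amer. J. Math. 123 (2001).

\bibitem{XZ} W. Xu and Y. Zhou, Global existence of classical solutions to 3D nonlinear Klein-Gordon equations with low-regularity initial data, arXiv:2608.29250.

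\bibitem{Z1} Q. Zhang, Stability of a coupled wave-Klein-Gordon system with non-compactly supported initial data, arXiv:2303.06899.

\bibitem{Z2} Q. Zhang, Global stability of the Dirac-Klein-Gordon system in two and three space dimensions, arXiv:2303.08278.

\bibitem{ZZ} Z. Zhang and Y. Zhou, Non-time-decaying global classical solutions to nonlinear wave equations in 3D under the null condition, arXiv:2608.29500.

\bibitem{Zh} J. Zhao, Uniform-in-mass global existence for 4D Dirac-Klein-Gordon equations, arXiv:2407.05378.

\end{thebibliography}

\end{document}
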